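\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\roo}{\varrho}
\newcommand{\infc}{\inf_{\substack{\theta\in S^{n-1}\\ V\in G(n,n-m)}}}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\por}{por}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nonsymmetric conical upper density]{A short proof of the
nonsymmetric conical upper density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We derive the nonsymmetric conical upper density theorem of
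  K\"aenm\"aki and Suomala from the definition of the Hausdorff measure
  and one elementary covering lemma. The proof applies to arbitrary
  sets and gives a constant that is polynomial in the apertures of the
  cones. The same lemma yields the asymptotically sharp dimension bound
  for sets with large $k$-porosity.
\end{abstract}

\maketitle

\section{Introduction}

If $A\subset\R^n$ and $\HH^s(A)<\infty$, then the classical upper
density theorem \cite[Theorem 6.2(1)]{ma} says that
\begin{equation}\label{eq:density}
  1\le\limsup_{r\downarrow0}\frac{\HH^s\bigl(A\cap B(x,r)\bigr)}{r^s}\le 2^s
\end{equation}
at $\HH^s$-almost all points $x\in A$. Conical density theorems assert
that a positive lower bound survives when the ball is cut down to a
cone. Write $G(n,d)$ for the set of $d$-dimensional linear subspaces of
$\R^n$ and $S^{n-1}$ for the unit sphere. Given $V\in G(n,n-m)$,
$\theta\in S^{n-1}$, and $0<\alpha,\eta\le1$, let
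\begin{align*}
  X(x,r,V,\alpha)&=\{y\in B(x,r):\dist(y-x,V)<\alpha|y-x|\},\\
  H(x,\theta,\eta)&=\{y\in\R^n:(y-x)\cdot\theta>\eta|y-x|\}.
\end{align*}
Our balls are closed; open balls lead to the same upper limits. The main
theorem of K\"aenm\"aki and Suomala \cite[Theorem 2.5]{KS} provides, for
$0\le m<s\le n$, a constant $c=c(n,m,s,\alpha,\eta)>0$ such that every
$A\subset\R^n$ of finite $\HH^s$ measure satisfies
\begin{equation}\label{eq:KS}
  \limsup_{r\downarrow0}\infc
  \frac{\HH^s\bigl(A\cap X(x,r,V,\alpha)\setminus H(x,\theta,\eta)\bigr)}{r^s}
  \ge c
\end{equation}
at $\HH^s$-almost all of its points. For the symmetric cones
$X(x,r,V,\alpha)$, the estimate is due to Salli \cite{Sa} when $V$ is
fixed, and to Mattila \cite{ma2} with the infimum over $V$. Mattila also
obtained the case $m=n-1$ of \eqref{eq:KS}.

The proof in \cite{KS} uses both halves of \eqref{eq:density} to select,
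one after another, many well separated balls of large measure in a thin
slab. A theorem of Erd\H{o}s and F\"uredi \cite{EF} gives three centers
that are almost on a line, and a further geometric lemma places one of
the balls in the cone. The same scheme underlies the extensions to other
measures in \cite{KS2,CKRS,K}. Later results, in which the measure of
the cone is compared with that of the ball, rest on local homogeneity
\cite{KRS}, local entropy averages \cite{SSS}, or the scenery flow
\cite{KSS}.

We shall prove \eqref{eq:KS} without the Erd\H{o}s--F\"uredi theorem,
the selection of balls, or \eqref{eq:density}. No covering theorem of
Vitali type is used, and no question of measurability arises. Suppose
that a cone is attached, in any manner, to each point of a set of
diameter $r$. Lemma \ref{lem:cover} says that $O(\eps^{-m})$ of these
cones, together with equally many balls of radius $\eps r$, cover the
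set. The balls have total $s$-dimensional Hausdorff content
$O(\eps^{s-m}r^s)$. If the cones also carry little content, then the set
has content at most $\frac12r^s$. A bounded set all of whose subsets
obey such a bound is null, and Theorem \ref{thm:main} follows. These two
steps are the whole proof.

The ingredients have precedents. The finite net of planes and the
division into slabs are taken from \cite{KS}, and slabs are covered by
cones already in the classical rectifiability argument
\cite[Lemma 15.14]{ma}. The closest earlier argument is that of Feng,
K\"aenm\"aki, and Suomala \cite[Lemma 2.4]{FKS}. They handle the wide
regions $B(x,r)\setminus H(x,\theta,\eta)$, which correspond to $m=0$,
by discretizing $\theta$ and choosing a point that is almost extremal in
the resulting direction. Our last step is the usual argument for the
lower bound in \eqref{eq:density}. What we add is that an almost
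extremal point, chosen within a slab, lets one narrow nonsymmetric cone
and one small ball cover the entire piece. Moreover, for Hausdorff
content the small ball is controlled by its diameter alone.

The motivation for \eqref{eq:KS} came from porosity. For an integer
$0<k\le n$, let $\por_k(A,x,r)$ be the supremum of those $\roo$ for
which $B(x,r)\setminus A$ contains balls
$B(z_1,\roo r),\ldots,B(z_k,\roo r)$ with the vectors $z_i-x$ pairwise
orthogonal, and put
\begin{equation*}
  \por_k(A)=\inf_{x\in A}\liminf_{r\downarrow0}\por_k(A,x,r).
\end{equation*}
In \cite[Theorem 3.2]{KS} it is deduced from \eqref{eq:KS} that
\begin{equation}\label{eq:por}
  \sup\{\dimh(A):A\subset\R^n\text{ and }\por_k(A)>\roo\}
  \longrightarrow n-k
\end{equation}
as $\roo\uparrow\frac12$. By a different method, J\"arvenp\"a\"a,
J\"arvenp\"a\"a, K\"aenm\"aki, and Suomala \cite{JJKS} found the sharp
rate of convergence and replaced the Hausdorff dimension $\dimh$ by the
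packing dimension $\dimp$. Theorem \ref{thm:por} recovers their bound by
iterating Lemma \ref{lem:cover}.

\section{Upper density in nonsymmetric cones}

Fix integers $0\le m<n$ and numbers $0<\alpha,\eta\le1$, and abbreviate
\begin{equation*}
  C(x,r,V,\theta)=X(x,r,V,\alpha)\setminus H(x,\theta,\eta).
\end{equation*}
All the geometry that we need is contained in the next lemma.

\begin{lemma}\label{lem:cover}
  There is $K=K(n,m,\alpha,\eta)\ge1$ with the following property.
  Suppose $r>0$, $0<\eps\le1$, and $E\subset\R^n$ with $\diam(E)\le r$.
  If $V_x\in G(n,n-m)$ and $\theta_x\in S^{n-1}$ are given for each
  $x\in E$, then there is $E'\subset E$ such that
  $\card E'\le K\eps^{-m}$ and
  \begin{equation*}
    E\subset\bigcup_{x\in E'}\bigl(B(x,\eps r)\cup C(x,r,V_x,\theta_x)\bigr).
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $P_x$ be the orthogonal projection onto $V_x^\perp$. The pairs
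  $(P,\theta)$, where $P$ is an orthogonal projection of rank $m$ and
  $\theta\in S^{n-1}$, form a compact set. Hence $E$ splits into at most
  $L=L(n,m,\alpha,\eta)$ classes, each having a pair $(P,\theta)$ such
  that
  \begin{equation}\label{eq:net}
    \|P_x-P\|\le\tfrac{\alpha}{2}
    \quad\text{and}\quad
    |\theta_x-\theta|\le\tfrac{\eta}{2}
  \end{equation}
  for all $x$ in the class. Here $\|\cdot\|$ is the operator norm. The
  image of a class under its projection $P$ lies in an $m$-dimensional
  cube of side $r$ (a point if $m=0$). Cut this cube into
  $\lceil 2n/(\alpha\eps)\rceil^m$ equal subcubes and divide the class
  accordingly. With $K=L(3n/\alpha)^m$, we have now split $E$ into at
  most $K\eps^{-m}$ nonempty pieces $S$, each satisfying
  $\diam P(S)\le\frac{\alpha}{2}\eps r$.

  It remains to cover such a piece by one ball and one cone. As $S$ is
  bounded, we may pick $x\in S$ with
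  \begin{equation*}
    x\cdot\theta\ge\sup_{y\in S}y\cdot\theta-\tfrac{\eta}{2}\eps r.
  \end{equation*}
  If $y\in S\setminus B(x,\eps r)$, then $\eps r<|y-x|\le r$, and
  \eqref{eq:net} gives
  \begin{align*}
    \dist(y-x,V_x)=|P_x(y-x)|
      &\le\tfrac{\alpha}{2}\eps r+\tfrac{\alpha}{2}|y-x|<\alpha|y-x|,\\
    (y-x)\cdot\theta_x
      &\le\tfrac{\eta}{2}\eps r+\tfrac{\eta}{2}|y-x|<\eta|y-x|.
  \end{align*}
  Thus $y\in C(x,r,V_x,\theta_x)$.
\end{proof}

Recall that the Hausdorff content $\HH^s_\infty(E)$ is the infimum of
$\sum_i\diam(U_i)^s$ over all countable covers $\{U_i\}$ of $E$. It is
monotone and countably subadditive on all subsets of $\R^n$. For $s>0$,
a set of zero content has zero $\HH^s$ measure, because a cover with
$\sum_i\diam(U_i)^s<\delta^s$ consists of sets of diameter less than
$\delta$. Since $\HH^s_\infty\le\HH^s$, the following theorem contains
\eqref{eq:KS}.

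\begin{theorem}\label{thm:main}
  Let $m<s\le n$. There is $c=c(n,m,s,\alpha,\eta)>0$ such that every
  set $A\subset\R^n$ satisfies
  \begin{equation}\label{eq:main}
    \limsup_{r\downarrow0}\infc
    \frac{\HH^s_\infty\bigl(A\cap X(x,r,V,\alpha)\setminus
    H(x,\theta,\eta)\bigr)}{r^s}\ge c
  \end{equation}
  at $\HH^s$-almost all points $x\in A$.
\end{theorem}

\begin{proof}
  Since $s>m$, there is $0<\eps<1$ with $K\eps^{-m}(2\eps)^s=\frac14$.
  Put $c=(2\eps)^s$. The points of $A$ at which \eqref{eq:main} fails
  form a countable union of sets $F$ of the following kind: for some
  $r_0>\diam(F)$, all $x\in F$, and all $0<r<r_0$, there are $V$ and
  $\theta$, depending on $x$ and $r$, with
  \begin{equation}\label{eq:bad}
    \HH^s_\infty\bigl(A\cap C(x,r,V,\theta)\bigr)<cr^s.
  \end{equation}
  We have to show that each such $F$ has zero content.

  Let $E\subset F$ have diameter $r>0$. Lemma \ref{lem:cover}, applied
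  with the cones from \eqref{eq:bad}, yields
  \begin{equation*}
    \HH^s_\infty(E)\le K\eps^{-m}\bigl((2\eps r)^s+cr^s\bigr)
    =\tfrac12\diam(E)^s.
  \end{equation*}
  Sets with at most one point have zero content. Consequently, for every
  countable cover $\{U_i\}$ of $F$,
  \begin{equation*}
    \HH^s_\infty(F)\le\sum_i\HH^s_\infty(F\cap U_i)
    \le\tfrac12\sum_i\diam(U_i)^s.
  \end{equation*}
  Taking the infimum gives $\HH^s_\infty(F)\le\frac12\HH^s_\infty(F)$.
  As $\HH^s_\infty(F)\le r_0^s<\infty$, we get $\HH^s_\infty(F)=0$.
\end{proof}

\begin{remark}
  The proof gives $c=2^s(2^{s+2}K)^{-s/(s-m)}$. The orthogonal
  projections of rank $m$ form a compact smooth manifold of dimension
  $m(n-m)$, so $L$ can be taken to be at most a dimensional constant
  times $\alpha^{-m(n-m)}\eta^{1-n}$. Therefore
  \begin{equation*}
    c\ge\bigl(c_1\,\alpha^{m(n-m+1)}\eta^{n-1}\bigr)^{s/(s-m)}
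  \end{equation*}
  with $c_1=c_1(n)>0$. By comparison, the bound recorded in
  \cite[Remark 2.6]{KS} is exponentially small in $\eta^{1-n}$.
\end{remark}

The proof of \eqref{eq:KS} is now complete, and the rest of the paper
gives two further uses of Lemma \ref{lem:cover}. The first is the
version for general gauge functions, \cite[Theorem 2.7]{KS}. For this we
do need a density theorem \cite[Corollary 2.14(1)]{ma}: if $\mu$ is a
finite Borel regular measure on $\R^n$ and $F$ is a Borel set, then
\begin{equation}\label{eq:besicovitch}
  \lim_{r\downarrow0}
  \frac{\mu\bigl(F\cap B(x,r)\bigr)}{\mu\bigl(B(x,r)\bigr)}=1
  \qquad\text{for $\mu$-almost all }x\in F.
\end{equation}
This extends to arbitrary $F$ by passing to a Borel superset of the same
measure.

\begin{theorem}\label{thm:gauge}
  Let $h\colon(0,r_0)\to(0,\infty)$ satisfy
  $\sup_{0<r<r_0}h(\eps r)/h(r)=o(\eps^m)$ as $\eps\downarrow0$. There is
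  $c=c(n,m,h,\alpha,\eta)>0$ with the following property. If $\mu$ is a
  Borel regular measure on $\R^n$ and
  $\overline D(\mu,x)=\limsup_{r\downarrow0}\mu\bigl(B(x,r)\bigr)/h(r)$
  is finite $\mu$-almost everywhere, then
  \begin{equation*}
    \limsup_{r\downarrow0}\infc
    \frac{\mu\bigl(C(x,r,V,\theta)\bigr)}{h(r)}\ge c\,\overline D(\mu,x)
  \end{equation*}
  at $\mu$-almost all points $x$.
\end{theorem}

\begin{proof}
  The claim is local and almost every point has a neighborhood of finite
  measure, so we may take $\mu$ to be finite. Let $N=N(n)$ be such that
  a ball of radius $r$ is a union of $N$ sets of diameter at most $r$.
  Choose $0<\eps<1$ so small that $c=\eps^m/(5NK)$ satisfies
  $h(\eps r)\le ch(r)$ for all $0<r<r_0$.

  If the claim fails, then by countable subadditivity there are rational
  numbers $\lambda>0$ and $0<r_1<r_0$, and a set $F$ with $\mu(F)>0$,
  such that
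  \begin{equation*}
    \overline D(\mu,x)>\lambda,\qquad
    \mu\bigl(B(x,r)\bigr)<2\lambda h(r),\qquad
    \inf_{\theta,V}\mu\bigl(C(x,r,V,\theta)\bigr)<2c\lambda h(r)
  \end{equation*}
  for all $x\in F$ and $0<r<r_1$. For such $x$ and $r$, split
  $F\cap B(x,r)$ into $N$ sets of diameter at most $r$ and apply Lemma
  \ref{lem:cover} to each of them. This gives
  \begin{equation*}
    \mu\bigl(F\cap B(x,r)\bigr)
    \le NK\eps^{-m}\bigl(2\lambda h(\eps r)+2c\lambda h(r)\bigr)
    \le\tfrac45\lambda h(r).
  \end{equation*}
  By \eqref{eq:besicovitch}, $\overline D(\mu,x)\le\frac45\lambda$ for
  $\mu$-almost all $x\in F$, which is a contradiction.
\end{proof}

\section{Dimension of sets with large $k$-porosity}

In this section $0<k\le n$, and we take
\begin{equation*}
  m=n-k,\qquad\alpha=\frac14,\qquad\eta=\frac1{4\sqrt k}.
\end{equation*}
The constant $K$ of Lemma \ref{lem:cover} then depends only on $n$ and
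$k$. We first check that large holes leave a suitable cone empty except
near its vertex. This observation, including the choice of the scale and
of the cone, comes from \cite[\S3]{KS}; we verify it by a direct
computation.

\begin{lemma}\label{lem:holes}
  Suppose $\frac14\le\roo<\frac12$ and $\sigma=\sqrt{1-2\roo}$. If
  $x\in A\subset\R^n$ and $\por_k(A,x,r/\sigma)>\roo$, then there are
  $V\in G(n,k)$ and $\theta\in S^{n-1}$ for which
  \begin{equation*}
    A\cap C(x,r,V,\theta)\subset B(x,16k\sigma r).
  \end{equation*}
\end{lemma}

\begin{proof}
  Translate so that $x=0$, and write $R=r/\sigma$. Take pairwise
  orthogonal $z_1,\ldots,z_k$ with
  $B(z_i,\roo R)\subset B(0,R)\setminus A$. Since $0\in A$, we have
  $R/4\le|z_i|\le(1-\roo)R$. Let $V$ be the span of the vectors
  $e_i=z_i/|z_i|$, and let $\theta=-k^{-1/2}\sum_ie_i$.

  Suppose $y\in A\cap C(0,r,V,\theta)$ and put $y_i=y\cdot e_i$. From
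  $|y-z_i|\ge\roo R$ we obtain
  \begin{equation*}
    2y\cdot z_i=|y|^2+|z_i|^2-|y-z_i|^2\le r^2+(1-2\roo)R^2=2r^2,
  \end{equation*}
  so that $y_i\le4\sigma r$. Moreover,
  $-\sum_iy_i=\sqrt k\,y\cdot\theta\le\frac14|y|$. Hence
  \begin{equation*}
    |y|\le\dist(y,V)+\sum_i|y_i|
    \le\tfrac14|y|+2\sum_i\max\{y_i,0\}-\sum_iy_i
    \le\tfrac12|y|+8k\sigma r,
  \end{equation*}
  that is, $|y|\le16k\sigma r$.
\end{proof}

\begin{theorem}\label{thm:por}
  Suppose $\roo<\frac12$ is so close to $\frac12$ that
  $\delta=32k\sqrt{1-2\roo}<1$. If $A\subset\R^n$ and $\por_k(A)>\roo$,
  then
  \begin{equation*}
    \dimh(A)\le\dimp(A)\le n-k+\frac{\log(2^{n-k}K)}{\log(1/\delta)}.
  \end{equation*}
  In particular, \eqref{eq:por} holds.
\end{theorem}

\begin{proof}
  Note that $\delta<1$ forces $\roo>\frac14$. Put
  $\sigma=\sqrt{1-2\roo}$ and $\eps=16k\sigma=\delta/2$. The set $A$ is a
  countable union of sets $F$, each having some $r_0>\diam(F)$ such that
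  $\por_k(A,x,r/\sigma)>\roo$ for all $x\in F$ and $0<r\le r_0$. Apply
  Lemma \ref{lem:cover} with the cones of Lemma \ref{lem:holes}. It shows
  that, for $0<r\le r_0$, each subset of $F$ of diameter at most $r$ is a
  union of at most $K\eps^{-m}$ sets of diameter at most $\delta r$. By
  induction, $F$ is a union of at most $(K\eps^{-m})^j$ sets of diameter
  at most $\delta^jr_0$ for every $j\ge0$. Its upper Minkowski dimension
  is therefore at most
  \begin{equation*}
    \frac{\log(K\eps^{-m})}{\log(1/\delta)}
    =m+\frac{\log(2^mK)}{\log(1/\delta)},
  \end{equation*}
  and the bound for $\dimp(A)$ follows. Finally, $\delta\to0$ as
  $\roo\uparrow\frac12$, while an $(n-k)$-plane has $k$-porosity
  $\frac12$ and dimension $n-k$. This gives \eqref{eq:por}.
\end{proof}

\end{document}
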